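# Capacity of the random walk range on groups: the critical dimensions and a universal log log correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the limit law of the capacity of the range for every symmetric finitely supported random walk on a group of growth degree 3, 4 or 5. These are the cases left open by Mrazović, Sandrić and Šebek, and we prove their conjecture for degree 4. In degree 4 we expand the capacity down to the order of its fluctuations, which is new even on $\mathbb Z^4$. The expansion has a $\log\log n$ term whose coefficient is $1$ for virtually abelian groups and $4\log2-14\zeta(3)/\pi^2$ for virtually Heisenberg groups. In degree 5 we prove a central limit theorem and find the variance constant on $\mathbb Z^5$ explicitly.

## 1. Introduction

Let $\Gamma$ be a finitely generated group of growth degree $d$. Let $\mu$ be a symmetric probability measure whose support is finite and generates $\Gamma$. Let $(S_n)$ be the associated random walk started at the identity $\mathrm{id}$, and put $p_n(x)=\mathbb P(S_n=x)$. For finite $A\subset\Gamma$ define
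$$e_A(x)=\mathbf 1_A(x)\,\mathbb P_x(S_k\notin A\text{ for all }k\ge1),\qquad \operatorname{Cap}(A)=\sum_x e_A(x).$$
We study $\mathcal C_n=\operatorname{Cap}\{S_0,\dots,S_{n-1}\}$. It vanishes if $d\le2$.

### Previous results

On $\mathbb Z^d$ the law of large numbers is due to Jain and Orey [12]. For simple random walk, the limit laws were found by Chang [6] for $d=3$, by Asselah, Schapira and Sousi [4, 5] for $d=4$ and $d\ge6$, and by Schapira [17] for $d=5$. Schapira's theorem also covers more general symmetric walks on $\mathbb Z^5$. Laws of the iterated logarithm [7] and moderate deviations [1, 2] followed.

The fluctuation results on $\mathbb Z^4$ are centred at $\mathbb E\mathcal C_n$ and live on the scale $n/\log^2n$. The mean itself was not known to this precision. Lawler's non-intersection estimates [13] give $\mathbb E\mathcal C_n\sim\pi^2n/(8\log n)$; see [4]. A recent quantitative form of the underlying estimate has relative error $O((\log n)^{-3/25})$ [19].

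For simple random walk on a general group, Mrazović, Sandrić and Šebek [16] proved that $\lim\mathcal C_n/n>0$ exactly when $d\ge5$, and proved a central limit theorem for $6\le d\le\infty$. For $d=3$ they showed $\mathbb E\mathcal C_n\asymp\sqrt n$. For $d=4$ they showed $\mathbb E\mathcal C_n=o(n)$ and conjectured $\mathbb E\mathcal C_n\asymp n/\log n$, singling out the Heisenberg group.

### New results

From now on $3\le d\le5$. By Gromov's theorem and the Bass–Guivarc'h formula, a finite-index subgroup of $\Gamma$ is a lattice in a Lie group $N$. This is $\mathbb R^d$, the Heisenberg group $\mathbb H$ (with $d=4$), or $\mathbb H\times\mathbb R$ (with $d=5$).

Let $B$ be standard Brownian motion on $N$. On $\mathbb H$ its generator is $\frac12(X^2+Y^2)$, where $X=\partial_x+2y\partial_z$ and $Y=\partial_y-2x\partial_z$. Put
$$\alpha=\lim_{n\to\infty} n^{d/2}\,\tfrac12\big(p_n(\mathrm{id})+p_{n+1}(\mathrm{id})\big)\in(0,\infty).$$

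**Theorem 1 ($d=4$).** *Let*
$$\beta_{\mathbb R^4}=1,\qquad \beta_{\mathbb H}=4\log 2-\frac{14\zeta(3)}{\pi^2}=1.067\ldots$$
*Then $\mathcal C_n\log n/n\to1/(2\alpha)$ almost surely, and there is a constant $c_\mu$ such that*
$$\frac{n}{2\alpha\,\mathbb E\mathcal C_n}=\log n-\beta_N\log\log n+c_\mu+o(1),\tag{1.1}$$
$$\frac{n}{2\alpha\,\mathcal C_n}-\log n+\beta_N\log\log n\ \Longrightarrow\ c_\mu+\Xi_N.\tag{1.2}$$
*Here $\Xi_N$ is the renormalised Green energy of $B[0,1]$, defined in (4.7). It is centred, non-degenerate and non-Gaussian. Moreover $2\alpha\,n^{-1}\log^2 n\,(\mathcal C_n-\mathbb E\mathcal C_n)\Rightarrow-\Xi_N$, with convergence of variances.*

For simple random walk on $\mathbb Z^4$ we have $\alpha=4/\pi^2$, so
$$\mathbb E\mathcal C_n=\frac{\pi^2}{8}\cdot\frac{n}{\log n-\log\log n+c+o(1)}.$$
Corrections of this form arise at two loops in the non-rigorous renormalisation group approach to intersections of walks [8]. The coefficient $\beta_N$ does not depend on $\mu$, but it is not determined by $d$. Thus, in degree 4, the sequence $\mathbb E\mathcal C_n$ detects whether $\Gamma$ is virtually abelian.

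We also get the second term in Lawler's estimate.

**Corollary 2.** *If $d=4$ and $S^1,S^2,S^3$ are independent walks from $\mathrm{id}$, then*
$$\mathbb P\big(\mathrm{id}\notin S^1[1,n],\ S^3[1,\infty)\cap(S^1[0,n]\cup S^2[0,n])=\emptyset\big)=\frac1{2\alpha}\Big(\frac1{\log n}+\frac{\beta_N\log\log n+O(1)}{\log^2n}\Big).$$

**Theorem 3 ($d=5$).** *Let $\gamma=\lim\mathbb E\mathcal C_n/n>0$. There is $\tau_N>0$, depending only on $N$ and given by (4.8), such that with $\sigma^2=\tau_N\alpha^2\gamma^4$,*
$$\operatorname{Var}\mathcal C_n=\sigma^2n\log n+O\big(n\sqrt{\log n}\big),\qquad \frac{\mathcal C_n-\gamma n}{\sigma\sqrt{n\log n}}\Longrightarrow\mathcal N(0,1).$$
*We have $\tau_{\mathbb R^5}=8\pi/3$. For simple random walk on $\mathbb Z^5$ this gives $\sigma^2=3125\,\gamma^4/(12\pi^4)$.*

**Theorem 4 ($d=3$).** *We have $\mathcal C_n/\sqrt n\Rightarrow\operatorname{cap}(B[0,1])/(\alpha\sqrt{2\pi})$, where $\operatorname{cap}$ is capacity in $\mathbb R^3$ for the kernel $|x-y|^{-1}$.*

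Together with [16], these theorems give the limit law of $\mathcal C_n$ for simple random walk on every Cayley graph.

### Method

Let $G$ be the Green function. We compare $\mathcal C_n$ with the energy
$$H_n=\sum_{0\le j,k<n}G(S_j,S_k).$$
The dyadic decomposition we use is due to Le Gall [15]. The idea that the cross terms of capacity behave like multiples of a Green energy comes from [5] and is also used in [1, 2].

Our main tool is an exact identity for equilibrium measures, applied at several nested time scales. It replaces the usual estimates of non-intersection probabilities. It is accurate enough to give a recursion for $n/\mathbb E\mathcal C_n$ with summable errors.

## 2. Standard inputs

Implicit constants depend on $(\Gamma,\mu)$ and on moment exponents. The exponent $\delta>0$ may decrease from line to line. We write $\overline Z=Z-\mathbb EZ$, and $|x|$ for word length with respect to the support of $\mu$. Let $P$ be the transition operator, $G_t=\sum_{k\ge t}p_k$ and $G=G_0$. Functions are also read as kernels, as in $G(x,y)=G(x^{-1}y)$.

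**Gaussian bounds.** By Hebisch and Saloff-Coste [10, Theorems 2.1 and 5.1], for generators $s$,
$$p_n(x)\lesssim n^{-d/2}e^{-c|x|^2/n},\quad G(x)\asymp(1+|x|)^{2-d},\quad |G(xs)-G(x)|\lesssim(1+|x|)^{1-d}.\tag{2.1}$$
For the last two bounds, sum their estimates for the lazy walk, whose Green function is $2G$. It follows that
$$G_t(x)\lesssim(1+|x|+\sqrt t)^{2-d},\quad \mathbb E(1+|S_n|)^{a}\lesssim n^{a/2}\ \ (a>-d),\quad \sum_{|y|\le r}G(x,y)\lesssim r^2\ \ (r\ge1).\tag{2.2}$$

**Local limit theorem.** Choose a finite-index normal subgroup $\Gamma_0$ that is a lattice in $N$. If the Cayley graph is bipartite, take $\Gamma_0$ inside the even class. Fix coset representatives $g_i$, including $\mathrm{id}$, and put $\Phi(xg_i)=x$ for $x\in\Gamma_0$. This is a quasi-isometry from $\Gamma$ to $N$ with its Carnot–Carathéodory metric. Let $\Phi_n$ be $\Phi$ followed by the dilation of ratio $n^{-1/2}$.

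Normalise Haar measure so that $\Gamma_0$ has covolume $[\Gamma:\Gamma_0]$, and let $\mathfrak p_t$ be the density of $B_t$. The Berry–Esseen theorem of Alexopoulos [3] (see also [11]) gives, for a suitable embedding of $\Gamma_0$,
$$|p_n(x,y)-\iota\,\mathfrak p_n(\Phi x,\Phi y)|\lesssim n^{-d/2-\delta}.\tag{2.3}$$
Here $\iota=1$ in the non-bipartite case. In the bipartite case, which follows by considering $\mu*\mu$, we have $\iota=2$ and $x,y,n$ must have matching parity. We have used that, on each of our groups $N$, any homogeneous sub-Laplacian is carried to the standard one by an automorphism.

Thus $\mathfrak p_t(\mathrm{id})=\alpha t^{-d/2}$. Put $\mathfrak g_t=\int_t^\infty\mathfrak p_s\,ds$ and $\mathfrak g=\mathfrak g_0$. The functions $\mathfrak g_t/\alpha$ depend only on $N$. The kernel $\mathfrak p_t$ and its derivatives obey the usual Gaussian bounds [18].

By (2.3) and the moment bounds in (2.2), $\Phi_n(S_{\lfloor nt\rfloor})\Rightarrow B_t$ in the uniform topology. Taking Riemann sums in (2.3) gives
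$$|\mathbb Ef(\Phi_nS_n)-\mathbb Ef(B_1)|\lesssim n^{-\delta}(\|f\|_\infty+\operatorname{Lip}f).\tag{2.4}$$
When $R=t+|x^{-1}y|^2$ is large, we also have
$$|G_t(x,y)-\mathfrak g_t(\Phi x,\Phi y)|\lesssim R^{1-d/2-\delta}.\tag{2.5}$$
To see this, use the Gaussian bounds for times below $R^{1-\varepsilon}$ and (2.3) for later times, with $\varepsilon$ small.

**Potential theory.** The function $Ge_A$ is the hitting probability of $A$, so it equals $1$ on $A$. The form $\mathcal E(\nu,\nu')=\sum\nu(x)G(x,y)\nu'(y)$ is positive definite, and
$$\operatorname{Cap}(A)=\max\{2\nu(A)-\mathcal E(\nu,\nu):\nu\text{ supported on }A\},\tag{2.6}$$
with the maximum attained at $e_A$.

Put $\theta_n=\mathbb E\mathcal C_n/n$ and $\Lambda_n=\mathbb EH_n/n$. For real $m$, $\theta_m$ means $\theta_{\lceil m\rceil}$. Strong subadditivity of capacity makes $\mathbb E\mathcal C_n$ concave in $n$, so $\theta_n$ is nonincreasing. Testing (2.6) with multiples of the occupation measure, and then using Jensen's inequality, gives
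$$\mathcal C_n\ge n^2/H_n,\qquad\theta_n\ge1/\Lambda_n.\tag{2.7}$$
Finally, $\Lambda_n=G(\mathrm{id})+2\sum_{k=1}^{n-1}(1-k/n)G_k(\mathrm{id})$. So $\Lambda_n\lesssim\sqrt n$ if $d=3$, and $\Lambda_n$ is bounded if $d=5$. If $d=4$, then (2.5) gives
$$\Lambda_n=2\alpha\log n+\text{const}+o(1).\tag{2.8}$$

## 3. Partitions of time

In Sections 3–6, $d\in\{4,5\}$. For an integer interval $J$, let $\mathcal C(J)$ and $H(J)$ be the capacity and energy of $(S_k)_{k\in J}$. For $k\in J$ put
$$w^J_k=e_{S(J)}(S_k)\,\mathbf 1\{k\text{ is the first time in }J\text{ at which }S_k\text{ is visited}\}.$$
These weights lie in $[0,1]$, sum to $\mathcal C(J)$, and decrease as $J$ grows.

Let $\mathcal P$ be a partition of $I=[0,n)$ into intervals, and write $j\not\sim k$ if $j$ and $k$ lie in different parts. We use the following notation.

- $w=w^I$, and $u$ is the vector equal to $w^J$ on each part $J$. Thus $0\le w\le u\le1$.
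- $\Pi$ replaces a vector by its average on each part.
- $M_{kj}=G(S_k,S_j)\mathbf 1\{j\not\sim k\}$, and $W=M\mathbf 1$.
- $t_k\ge1$ is the distance from $k$ to the nearest integer outside its part.

Products of vectors are coordinatewise. For a random vector $f$ put $\|f\|_p^p=n^{-1}\sum_k\mathbb E|f_k|^p$.

A partition has *scale* $m\ge1$ if its parts have lengths in $[m,3m]$. Every interval of length at least $m$ has such a partition. Primes denote the objects attached to a refinement $\mathcal P'$ of $\mathcal P$.

**Lemma 5.** $\Pi(u-w)=\Pi(u\cdot Mw)$.

*Proof.* For every $k\in I$ we have $\sum_{j\in I}G(S_k,S_j)w_j=1$. Multiply by $u_k$ and sum over $k$ in a part $J$. For $j\in J$ we have $\sum_{k\in J}u_kG(S_k,S_j)=1$. Hence $\sum_Ju=\sum_Jw+\sum_Ju\cdot Mw$. ∎

For $0\le\eta\le1$ let $M^\eta_{kj}=(1+|S_k^{-1}S_j|)^{2-d-\eta}\mathbf 1\{j\not\sim k\}$ and $W^\eta=M^\eta\mathbf 1$. Note that $W\asymp W^0$.

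**Lemma 6.** *Suppose $p\ge1$ and $p(d-4+\eta)<d-2$. Then*
$$\|W^\eta_k\|_{L^p}\lesssim\begin{cases}1+\log(n/t_k)&\text{if }d=4,\ \eta=0,\\ t_k^{-(d-4+\eta)/2}&\text{otherwise.}\end{cases}$$

*Proof.* Let $T_\rho$ count the times $j\in[r,2r)$ with $|S_j|\le\rho$. By (2.1), $\mathbb ET_\rho\lesssim r^{1-d/2}\rho^d$. The Markov property and (2.2) give $\mathbb ET_\rho^p\lesssim\rho^{2p-2}\,\mathbb ET_\rho$ for integer $p$, and interpolation extends this to real $p\ge1$. With $s=d-2+\eta$ we obtain
$$\Big\|\sum_{r\le j<2r}(1+|S_j|)^{-s}\Big\|_{L^p}\lesssim r^{1-s/2}+\sum_{\text{dyadic }\rho\le\sqrt r}\rho^{2-s}(\rho/\sqrt r)^{(d-2)/p}\lesssim r^{1-s/2}.$$
Both $(S_k^{-1}S_{k+j})_j$ and $(S_k^{-1}S_{k-j})_j$ are copies of the walk. Sum the bound over $r=2^it_k\le n$. ∎

**Lemma 7.** *Suppose the parts of $\mathcal P'$ have length at most $b$. There is a random $R\ge1$, with $\|R\|_{L^q}\lesssim\sqrt b\log n$ for every $q$, such that for all vectors with $|f|\le1$,*
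$$|(M-\Pi'M\Pi')f|\lesssim R^\eta\,(W^\eta+\Pi'W^\eta).$$

*Proof.* Let $R=1+2\max_{J\in\mathcal P'}\operatorname{diam}S(J)$. The moment bound follows from (2.1) and a union bound. If $|x^{-1}x'|+|y^{-1}y'|\le R$, then
$$|G(x,y)-G(x',y')|\lesssim R^\eta\big[(1+|x^{-1}y|)^{2-d-\eta}+(1+|x'^{-1}y'|)^{2-d-\eta}\big].$$
When $|x^{-1}y|\ge2R$ this follows from the gradient bound in (2.1). Otherwise, bound the two Green functions separately. Averaging over pairs of parts of $\mathcal P'$ gives the entrywise bound $|M-\Pi'M\Pi'|\lesssim R^\eta(M^\eta+\Pi'M^\eta\Pi')$. Now take row sums. ∎

**Bisection.** Split $I$ repeatedly into nearly equal halves, down to singletons. Let $F$ be a linear combination of $\mathcal C$ and $H$. If $J$ has halves $J_1,J_2$, put $\partial F(J)=F(J)-F(J_1)-F(J_2)$. Then $\overline{F(I)}$ is the sum of all the $\overline{\partial F(J)}$. Terms of the same generation $l$ are independent. By the Marcinkiewicz–Zygmund inequality, for $p\ge2$,
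$$\Big\|\sum_{J\text{ of generation }l}\overline{\partial F(J)}\Big\|_{L^p}\lesssim2^{l/2}\max_{J\text{ of generation }l}\|\partial F(J)\|_{L^p}.\tag{3.1}$$
When $\mathcal P$ consists of the two halves of $I$, Lemma 5 gives
$$0\le-\partial\mathcal C(I)=\sum_ku_k(Mw)_k\le\sum_kW_k=\partial H(I).\tag{3.2}$$
By Lemma 6,
$$\|\partial H(I)\|_{L^p}\lesssim n\quad(d=4,\ p<\infty),\qquad\|\partial H(I)\|_{L^p}\lesssim\sqrt n\quad(d=5,\ p<3).\tag{3.3}$$

## 4. The energy

### 4.1 Covariances

Let $S',S''$ be independent copies of $S$. By symmetry, $\mathbb Ep_t(S_ayS'_c)=\mathbb P(S_ayS'_cS''_t=\mathrm{id})=p_{a+c+t}(y)$. Summing over $t$ gives
$$\mathbb EG(S_a\,y\,S'_c)=G_{a+c}(y).\tag{4.1}$$

Next, $G_t$ is flat to second order at the identity:
$$|G_t(x)-G_t(\mathrm{id})|\lesssim|x|^2t^{-d/2}\qquad(t\ge1).\tag{4.2}$$
Indeed, for even $t$ the kernel $G_t=P^tG$ is positive semidefinite and left-invariant. So $x\mapsto(G_t(\mathrm{id})-G_t(x))^{1/2}$ is subadditive. Since $\sum_s\mu(s)(G_t(\mathrm{id})-G_t(s))=p_t(\mathrm{id})$, we get (4.2). For odd $t$, use $G_t=p_t+G_{t+1}$.

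Define
$$\kappa(a,b,c)=\operatorname{Cov}(G_a(S_b),G_c(S_b)),\qquad\mathfrak k(a,b,c)=\operatorname{Cov}(\mathfrak g_a(B_b),\mathfrak g_c(B_b)).$$
The function $\mathfrak k$ is homogeneous of degree $2-d$.

**Lemma 8.** *For integers $a,c\ge0$ and $b\ge1$, put $T=a+b+c$ and $K=T/\min(b,a+c+1)$.*

1. *We have $|\kappa(a,b,c)|\lesssim K^{3/4}T^{2-d}$. The same bound holds for $\mathfrak k$ at real arguments, with $K=T/\min(b,a+c)$.*
2. *If $a+c\ge1$ and $(a',b',c')\in(a,b,c)+[0,2]^3$, then $|\kappa(a,b,c)-\mathfrak k(a',b',c')|\lesssim K^{7/8}T^{2-d-\delta}$.*

*Proof.* We may assume $a\le c$. If $c\ge b$, subtract $G_c(\mathrm{id})$ from the second variable. By (4.2) and (2.2),
$$|\kappa|\lesssim c^{-d/2}\big(\mathbb E[G(S_b)|S_b|^2]+\mathbb EG(S_b)\,\mathbb E|S_b|^2\big)\lesssim c^{-d/2}b^{2-d/2}.$$
If $c<b$, the product of the means is $O(b^{2-d})$, and (2.2) gives
$$\mathbb E[G_a(S_b)G_c(S_b)]\lesssim(c+1)^{-3/4}\,\mathbb E(1+|S_b|)^{11/2-2d}\lesssim(c+1)^{-3/4}b^{11/4-d}.$$
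This proves the bound on $\kappa$.

For part 2, rescale space by $\Phi_T$ and multiply the Green functions by $T^{d/2-1}$. In the three expectations defining each covariance, insert a Lipschitz cutoff that vanishes on the ball of radius $\varepsilon$ and equals $1$ outside the ball of radius $2\varepsilon$. We take $\varepsilon$ to be a small negative power of $T$.

Since $b,c\gtrsim T/K$, the Gaussian bounds show that the cutoff changes each covariance by $O(K^C\varepsilon^2)$, for some constant $C$. On the support of the cutoff, (2.5) replaces the discrete Green functions by the continuum ones with error $O(\varepsilon^{-C}T^{-\delta})$. The resulting test functions have supremum and Lipschitz norms $O(\varepsilon^{-C})$, so (2.4) applies at time $b$. Altogether,
$$T^{d-2}|\kappa-\mathfrak k|\lesssim K^C(\varepsilon^2+\varepsilon^{-C}T^{-\delta})\lesssim K^CT^{-\delta'}$$
for some $\delta'>0$. In particular $\mathfrak k$ is the scaling limit of $\kappa$, so it inherits the bound in part 1. A weighted geometric mean of that bound and the last display gives part 2. ∎

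The exponents $3/4$ and $7/8$ are less than $1$, so these powers of $K$ are integrable over directions. This lets us replace the sums of $\kappa$ below by integrals of $\mathfrak k$, with bounded total error.

### 4.2 The constant $\beta_N$

**Lemma 9.** *Let $d=4$, let $m$ divide $n$, and let all parts of $\mathcal P$ have length $m$. Then $n^{-1}\sum_k\mathbb EW_k=\Lambda_n-\Lambda_m$, and $\widetilde W=W-(\Lambda_n-\Lambda_m)$ satisfies*
$$\|\widetilde W\|_2^2=4\alpha^2\beta_N\log(n/m)+O(1).$$

*Proof.* The first claim holds because $\sum_kW_k=H(I)-\sum_{J\in\mathcal P}H(J)$.

Put $\beta=\alpha^{-2}\int_0^\infty\mathfrak k(0,1,c)\,dc$. For $1\le r\le R$, the sum $\sum_{r\le j<R}G(S_j)$ has mean $\alpha\log(R/r)+O(1)$. Also $\operatorname{Cov}(G(S_b),G(S_{b+c}))=\kappa(0,b,c)$. By Lemma 8, the variance of the sum is therefore
$$2\int_r^R\frac{db}b\int_0^{R/b-1}\mathfrak k(0,1,c)\,dc+O(1)=2\alpha^2\beta\log(R/r)+O(1).\tag{4.3}$$
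Each $W_k$ is the sum of two independent sums of this kind, one from the past and one from the future. If $k$ is uniform in $I$, then for each of them $r$ is uniform in $[1,m]$ and $R$ is uniform in $[1,n]$. So $\log(R/r)-\log(n/m)$ has bounded second moment. This proves the formula with $\beta$ in place of $\beta_N$.

It remains to compute $\beta$. Let $\mathcal L$ be the generator of $B$ and $\nabla$ the horizontal gradient. Suppose that $U$ is smooth away from $\mathrm{id}$, that $\mathcal LU=\mathfrak g/\alpha$, and that dilation by $r$ adds $2\log r$ to $U$. Points are polar, so Itô's formula gives
$$\alpha^{-1}\int_1^R\mathfrak g(B_t)\,dt=U(B_R)-U(B_1)-\mathcal M_R,$$
where $\mathcal M$ is a martingale. By scaling, $\operatorname{Var}U(B_R)$ does not depend on $R$, and $\mathbb E\mathcal M_R^2=\mathbb E|\nabla U(B_1)|^2\log R$. The variance of $\int_1^R\mathfrak g(B_t)\,dt$ is the integral term in (4.3) with $r=1$. Hence
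$$2\beta=\mathbb E|\nabla U(B_1)|^2.\tag{4.4}$$
Note also that $\mathbb E\mathfrak g(B_1)=\mathfrak g_1(\mathrm{id})=\alpha$.

*The case $N=\mathbb R^4$.* Here $\mathfrak g/\alpha=2|x|^{-2}$, and we take $U=\log|x|^2$. Then $|\nabla U|^2=2\mathfrak g/\alpha$, so $\beta=1$.

*The case $N=\mathbb H$.* Write $x^2+y^2+iz=\rho e^{i\phi}$ with $|\phi|\le\pi/2$. For $U=c\log\rho+h(\phi)$, direct differentiation gives
$$\mathcal LU=\frac2\rho\big(c\cos\phi+(h'\cos\phi)'\big),\qquad|\nabla U|^2=\frac{4\cos\phi}\rho\,(c^2+h'^2).$$
For smooth $f$, we can solve $\mathcal LU=f(\phi)/\rho$ by taking
$$c=\frac14\int_{-\pi/2}^{\pi/2}f,\qquad 2h'(\phi)\cos\phi=\int_{-\pi/2}^\phi\big(f(t)-2c\cos t\big)\,dt.$$
The last integral vanishes at both endpoints, so $h$ is smooth on the closed interval. Taking expectations in Itô's formula and using scaling gives $\mathbb E\mathcal LU(B_1)=c$. That is,
$$\mathbb E\big[(f(\phi)/\rho)(B_1)\big]=\frac14\int_{-\pi/2}^{\pi/2}f.\tag{4.5}$$
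By Folland [9], $\mathfrak g$ is a multiple of $1/\rho$. So (4.5) forces $\mathfrak g/\alpha=4/(\pi\rho)$. For $f=4/\pi$ we get $c=1$ and $h'\cos\phi=2\phi/\pi-\sin\phi$. Now apply (4.4) and (4.5), and substitute $t=\pi/2-\phi$:
$$\beta=1+\int_0^{\pi/2}\frac{\big(2t/\pi-(1-\cos t)\big)^2}{\sin t}\,dt.$$
With $\mathsf K$ denoting Catalan's constant, we have the classical integrals
$$\int_0^{\pi/2}\frac{t^2\,dt}{\sin t}=2\pi\mathsf K-\tfrac72\zeta(3),\qquad\int_0^{\pi/2}t\tan\tfrac t2\,dt=2\mathsf K-\tfrac\pi2\log2,$$
and $\int_0^{\pi/2}(1-\cos t)^2/\sin t\,dt=2\log2-1$. Expanding the square gives $\beta=4\log2-14\zeta(3)/\pi^2$. ∎

### 4.3 Non-degeneracy

**Lemma 10.** *If $d=4$, then $\mathbb E|\overline H_n|\gtrsim n$ for large odd $n$. If $d=5$, then $\operatorname{Var}H_n\gtrsim n\log n$ for large $n$.*

*Proof.* Let $m$ be large. Take $f:\Gamma\to[0,1]$ equal to $1$ for $|x|\le R_0\sqrt m$ and to $0$ for $|x|\ge2R_0\sqrt m$, with Lipschitz constant $O(m^{-1/2})$. Fix $R_0$ so large that $\sum_{j=1}^{3m}\mathbb Ef(S_j)\ge2m$. Then fix $R_1$ so large that $Gf(x)\le m/2$ for $|x|\ge R_1\sqrt m$. Neither constant depends on $m$.

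By the invariance principle, $q=\mathbb P(|S_m|\ge R_1\sqrt m)\gtrsim1$. Put
$$\psi(x)=q-\mathbf 1\{|x|\ge R_1\sqrt m\},\qquad\nu_r(x)=\sum_{j=1}^r\mathbb E[\psi(S_m);\,S_j=x].$$
For $r\ge3m$, the Markov property gives $\sum_x\nu_r(x)f(x)\ge q(2m-m-m/2)$. Also $\langle f,(1-P)f\rangle\lesssim m^{d/2-1}$. Since $G=(1-P)^{-1}$, Cauchy–Schwarz yields
$$\mathcal E(\nu_r,\nu_r)\gtrsim m^{3-d/2}\qquad(r\ge3m).$$

Let $\Psi_{k,m}=\psi(S_k^{-1}S_{k-m})\,\psi(S_k^{-1}S_{k+m})$. Its two factors are independent, centred and bounded by $1$. Only pairs of times on opposite sides of $k$ contribute to $\mathbb E[H_n\Psi_{k,m}]$, so
$$\mathbb E[\overline H_n\Psi_{k,m}]=2\mathcal E(\nu_k,\nu_{n-1-k}).\tag{4.6}$$
For $d=4$, take $n=2k+1$ and $m=\lfloor k/3\rfloor$ to get the claim.

Now let $d=5$, $A\ge3$ and $Am\le r\le r'$. Since $\mathbb E\psi(S_m)=0$, (4.2) gives
$$\mathcal E(\nu_{r'}-\nu_r,\nu_{r'}-\nu_r)=\sum_{r<i,j\le r'}\mathbb E\big[\psi(S_m)\psi(S'_m)\,G_{i+j-2m}(S_m,S_m')\big]\lesssim\sum_{i,j>Am}\frac m{(i+j)^{5/2}}\lesssim\sqrt{m/A}.$$
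Fix $A$ large. By Cauchy–Schwarz, (4.6) is then at least $c\sqrt m$ whenever $Am\le k\le n-1-Am$.

Let $m$ range over large powers of $2$ and $k$ over odd multiples of $m$. The two factors of $\Psi_{k,m}$ depend on the increments in the two halves of a dyadic interval. Two distinct dyadic intervals are either disjoint, or one lies in a half of the other. So the $\Psi_{k,m}$ are orthogonal. Bessel's inequality gives a contribution at least $cn$ to $\operatorname{Var}H_n$ from each of $\asymp\log n$ values of $m$. ∎

### 4.4 Limit laws for the energy

For $d=4$ define
$$\Xi_N=\sum_{l\ge0}\sum_J\int_{J_1}\!\int_{J_2}\Big(\frac{\mathfrak g(B_s,B_t)}\alpha-\frac1{t-s}\Big)dt\,ds.\tag{4.7}$$
Here $J$ runs over the dyadic subintervals of $[0,1]$ of length $2^{-l}$, with left and right halves $J_1,J_2$. For $d=5$ define
$$\tau_N=\frac8{\alpha^2}\int_0^\infty\!\!\int_0^\infty\big[\mathfrak k(a,1,c)+\mathfrak k(0,1,a+c)\big]\,da\,dc.\tag{4.8}$$
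This integral converges absolutely by Lemma 8.

**Proposition 11.** *If $d=4$, the series (4.7) converges in $L^2$, and $\overline H_n/n\Rightarrow2\alpha\Xi_N$ with all moments bounded. The limit is non-degenerate and non-Gaussian.*

*Proof.* Consider the variables $\partial H(J)/n$ for $J$ in finitely many generations. They converge jointly in law to the corresponding integrals $2\iint\mathfrak g(B_s,B_t)$. Indeed, with the kernel $nG$ truncated at height $A$, this follows from the invariance principle and (2.5). By (2.2),
$$\mathbb E(nG(S_t)-A)_+\le A^{-1/2}\,\mathbb E(nG(S_t))^{3/2}\lesssim A^{-1/2}(n/t)^{3/2}.$$
So the truncation costs $O(A^{-1/2})$ in $L^1$, and the same holds in the continuum.

By (3.1) and (3.3), generation $l$ contributes $O(2^{-l/2})$ to $\overline H_n/n$ in every $L^p$. The limit inherits this bound, which proves the convergence statements. Lemma 10 gives non-degeneracy.

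Dropping the nonnegative integral of $\mathfrak g$ in generation $0$ shows that $\Xi_N\ge\frac12(\Xi'+\Xi'')-\log2$, where $\Xi',\Xi''$ are independent copies of $\Xi_N$. Comparing left tails shows that a non-degenerate Gaussian cannot satisfy this. ∎

**Proposition 12.** *If $d=5$, then $\operatorname{Var}H_n=\tau_N\alpha^2n\log n+O(n)$ with $\tau_N>0$, and $\overline H_n/\sqrt{\operatorname{Var}H_n}\Rightarrow\mathcal N(0,1)$. Also $\tau_{\mathbb R^5}=8\pi/3$.*

*Proof.* Let $i<j$ and $k<l$. The variables $G(S_i,S_j)$ and $G(S_k,S_l)$ are independent unless $[i,j]$ and $[k,l]$ share $b\ge1$ increments. Put $a=|i-k|$ and $c=|j-l|$, and condition on the shared increments. By (4.1), the covariance is $\kappa(a,b,c)$ if the intervals cross and $\kappa(0,b,a+c)$ if they are nested. Terms with $ac=0$ contribute $O(n)$ by Lemma 8. Hence
$$\operatorname{Var}H_n=8\sum_{a,b,c\ge1}(n-a-b-c)_+\big[\kappa(a,b,c)+\kappa(0,b,a+c)\big]+O(n).$$
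By Lemma 8, the absolute values of the brackets with $a+b+c=T$ sum to $O(1/T)$. So we may replace $(n-T)_+$ by $n\mathbf 1\{T\le n\}$, and then the sum by the integral over $1\le T\le n$, at a cost $O(n)$. Homogeneity gives the variance formula, and Lemma 10 gives $\tau_N>0$.

For the central limit theorem, stop the bisection at generation $l=\lfloor(\log n)^{1/4}\rfloor$. By (3.1) and (3.3), $\overline H_n$ differs from the sum of the $2^l$ independent variables $\overline{H(J)}$ by $O(l\sqrt n)$ in $L^2$. The same estimates give $\|\overline{H(J)}\|_{L^{5/2}}\lesssim\sqrt{|J|}\log n$. So the Lyapunov ratio of order $5/2$ is $O(2^{-l/4}(\log n)^{5/4})$, which tends to zero.

On $\mathbb R^5$, Gaussian integration gives
$$\alpha^{-2}\operatorname{Cov}(\mathfrak p_r(B_1),\mathfrak p_t(B_1))=(D-1)^{-5/2}-D^{-5/2},\qquad D=(1+r)(1+t).$$
Hence $\tau_{\mathbb R^5}=8\int_0^\infty\!\int_0^\infty(rt+t^2/2)\,[(D-1)^{-5/2}-D^{-5/2}]\,dr\,dt$. Expand in powers of $1/D$ and integrate the positive terms one by one. With $(x)_k$ the rising factorial, this gives
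$$\tau_{\mathbb R^5}=8\sum_{k\ge1}\frac{(5/2)_k}{k!}\,\frac{2k}{(k+\frac32)^2(k+\frac12)^2(k-\frac12)}=\frac{64}3\sum_{j\ge0}\frac{(1/2)_j}{j!\,(j+\frac32)(j+\frac52)}.$$
The last sum equals $\int_0^1\sqrt{x(1-x)}\,dx=\pi/8$. ∎

## 5. Growth degree four

Let $n$ be large, $L=\log n$ and $\omega=(\log L)^2$. For a random vector, $f=\mathcal O(x)$ means that $\|f\|_p\lesssim x$ for every $p<\infty$. By Hölder's inequality such bounds multiply, and they are preserved by $\Pi$.

### Step 1. The order of the mean

We adapt an argument of Lawler [13, Chapter 3]. Let $V_k=\sum_{j\in I}G(S_k,S_j)$. Then $\sum_kw_kV_k=n$, so
$$\mathcal C_n\le2n/\Lambda_n+\#\{k:V_k<\Lambda_n/2\}.$$
Lemma 9 with $m=1$ gives $\|V-\Lambda_n\|_2^2\lesssim L$. By Chebyshev's inequality, (2.7) and (2.8),
$$\theta_n\asymp1/L.\tag{5.1}$$
This is the conjecture of [16].

### Step 2. Local averages of the equilibrium measure

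Let $\mathcal P$ have scale $m\ge n^{1/3}$, and put $\lambda=1+\log(n/m)$. Let $\mathcal P'$ be a refinement of scale $m'=me^{-\omega}$. Lemma 6 gives $W=\mathcal O(\lambda)$. It follows that
$$f=\mathcal O(x)\quad\text{implies}\quad Mf=\mathcal O(\lambda x).\tag{5.2}$$
Indeed, $M$ is symmetric with nonnegative entries, so Jensen and Cauchy–Schwarz give
$$\sum_k|Mf|_k^p\le\sum_kW_k^{p-1}(M|f|^p)_k\le\Big(\sum_kW_k^{2p-1}\Big)^{1/2}\Big(\sum_kW_k|f_k|^{2p}\Big)^{1/2}.$$

Given $p$, take $\eta=1/(2p)$. Lemma 6 gives $\|W^\eta\|_{2p}\lesssim m^{-\eta/2}$. By Lemma 7, $\|(M-\Pi'M\Pi')f\|_p\lesssim Le^{-\omega/(4p)}$ for every random $f$ with $|f|\le1$. Therefore
$$(M-\Pi'M\Pi')f=\mathcal O(L^{-4}).\tag{5.3}$$
Since $\Pi(f\cdot\Pi'g)=\Pi(\Pi'f\cdot g)$ for all $f,g$, Lemma 5 becomes
$$\Pi(u-w)=\Pi\big(\Pi'u\cdot M\Pi'w\big)+\mathcal O(L^{-4}).\tag{5.4}$$

On a part $J$ of $\mathcal P'$, both $\Pi'u$ and $\Pi'w$ are at most $\mathcal C(J)/|J|$, and $|J|\ge n^{1/4}$. Cut $J$ into pieces of scale $n^{1/8}$. Subadditivity, independence and (5.1) give
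$$\|\mathcal C(J)/|J|\|_{L^p}\le\theta_{n^{1/8}}+O(n^{-1/16})\lesssim1/L.$$
So (5.2) and (5.4) give $\Pi(u-w)=\mathcal O(\lambda/L^2)$.

For the partition into halves, this yields $\|\partial\mathcal C(I)\|_{L^p}\lesssim n/L^2$. Summing (3.1) over generations gives
$$\|\overline{\mathcal C}_n\|_{L^p}\lesssim n/L^2.\tag{5.5}$$
Taking the mean of $\partial\mathcal C$ instead gives $\theta_n-\theta_{2n}\lesssim L^{-2}$. By monotonicity,
$$0\le\theta_{m_1}-\theta_{m_2}\lesssim\frac{1+\log(m_2/m_1)}{L^2}\qquad(n^{1/4}\le m_1\le m_2).\tag{5.6}$$
Combining these estimates, for every partition of scale $m\ge n^{1/3}$,
$$\Pi u=\theta_m+\mathcal O(L^{-2}),\qquad\Pi w=\theta_n+\mathcal O(\lambda L^{-2}).\tag{5.7}$$

### Step 3. Capacity is linear in the energy

Now suppose $m\ge\sqrt n$. Apply (5.7) to $\mathcal P'$, first inside each part of $\mathcal P$ and then inside $I$. This gives
$$\xi:=\Pi'u-\theta_m=\mathcal O(\omega/L^2),\qquad\chi:=\Pi'w-\theta_n=\mathcal O((\lambda+\omega)/L^2).\tag{5.8}$$
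Substituting in (5.4), and using (5.2) and (5.6), we get
$$\Pi(u-w)=\theta_n^2\,\Pi W+\mathcal O\big(\lambda(\lambda+\omega)/L^3\big).\tag{5.9}$$

Let $F=\mathcal C+\theta_n^2H$. If $J$ has generation $l\le\frac12\log_2n$, apply (5.9) to the halves of $J$, and use (5.6) to replace $\theta_{|J|}$ by $\theta_n$. We obtain $\|\partial F(J)\|_{L^2}\lesssim|J|(\omega+l)/L^3$. For later generations, (3.2) and (3.3) give the bound $O(|J|)$. Summing (3.1),
$$\|\overline{\mathcal C}_n+\theta_n^2\overline H_n\|_{L^2}\lesssim n\omega/L^3.\tag{5.10}$$

### Step 4. The recursion

Suppose $m$ divides $n$ and $\log(n/m)\le2L^{1/4}$. We claim that
$$\frac1{\theta_n}-\frac1{\theta_m}=\Lambda_n-\Lambda_m-4\alpha^2\beta_N\,\theta_n\log\frac nm+O(L^{-5/6}).\tag{5.11}$$

Let all parts of $\mathcal P$ have length $m$, and write $\langle f\rangle=n^{-1}\sum_k\mathbb Ef_k$. Then $\langle\xi\rangle=\langle\chi\rangle=\langle\widetilde W\rangle=0$. Averaging (5.4) gives
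$$\theta_m-\theta_n=\theta_m\theta_n(\Lambda_n-\Lambda_m)+\theta_n\langle\xi\widetilde W\rangle+\theta_m\langle\chi\widetilde W\rangle+\langle\xi\cdot M\chi\rangle+O(L^{-4}).\tag{5.12}$$
By Lemma 9, $\|\widetilde W\|_2\lesssim L^{1/8}$. So (5.8) and (5.2) give
$$\langle\xi\widetilde W\rangle=O(\omega L^{-15/8}),\qquad\langle\xi\cdot M\chi\rangle=O(\omega L^{-7/2}).$$

For the remaining term, apply (5.9) and (5.7) with $\mathcal P'$ in the role of $\mathcal P$:
$$\Pi'w=\theta_{m'}-\theta_n^2\,\Pi'W'+\mathcal O(L^{-2}).$$
Lemma 6, applied inside each part of $\mathcal P$, gives $W'-W=\mathcal O(\omega)$. By (5.3), $\Pi'W=W+\mathcal O(L^{-4})$. Hence, for some deterministic number $c$,
$$\chi=c-\theta_n^2\widetilde W+\mathcal O(\omega/L^2).$$
It follows that
$$\langle\chi\widetilde W\rangle=-\theta_n^2\|\widetilde W\|_2^2+O(\omega L^{-15/8}).$$
Divide (5.12) by $\theta_m\theta_n$ and apply Lemma 9. The total error is $O(\omega L^{-7/8})$, which proves (5.11).

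### Step 5. Proof of Theorem 1

Put $y_j=1/\theta_{2^j}-\Lambda_{2^j}$. For $0\le j-i\le2j^{1/4}$, (5.11) reads
$$y_j-y_i=-4\alpha^2\beta_N\theta_{2^j}(j-i)\log2+O(j^{-5/6}).$$
Use this along $j_r=\lfloor r^{4/3}\rfloor$, whose gaps are asymptotic to $\frac43j_r^{1/4}$. By (5.1) the increments are $O(1/r)$, so $y_j=O(\log j)$. Hence $1/\theta_{2^j}=2\alpha j\log2+O(\log j)$.

Substituting this back shows that $z_j=y_j+2\alpha\beta_N\log j$ satisfies
$$|z_j-z_i|\lesssim j^{-5/6}\qquad(0\le j-i\le2j^{1/4}).$$
Since $\sum_rj_r^{-5/6}<\infty$, the sequence $z_j$ converges. With (2.8), this proves (1.1) along powers of $2$.

For general $n$, choose integers $j$ and $K\asymp L$ with $Kn\le2^j\le(K+1)n$. By (5.11) and (2.8), both $1/\theta_{Kn}$ and $1/\theta_{(K+1)n}$ equal $1/\theta_n+2\alpha\log(2^j/n)+o(1)$. By monotonicity, so does $1/\theta_{2^j}$. This proves (1.1).

By (5.5), $\mathbb P(|\overline{\mathcal C}_n|>\varepsilon n/L)\lesssim\varepsilon^{-2}L^{-2}$, which is summable along every geometric sequence. Since $\mathcal C_n$ is nondecreasing, the strong law follows.

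The statements about $\overline{\mathcal C}_n$ follow from (5.10) and Proposition 11. Finally,
$$\frac n{\mathcal C_n}-\frac1{\theta_n}=-\frac{\overline{\mathcal C}_n}{n\theta_n^2}\cdot\frac{n\theta_n}{\mathcal C_n}\Longrightarrow2\alpha\,\Xi_N,$$
which gives (1.2). ∎

**Proof of Corollary 2.** The probability in question is $q_n=\mathbb Ew_n^{[0,2n]}$. Monotonicity of the weights and stationarity of increments give $q_n\le\theta_n$. In $[0,4n)$, each of the middle $2n$ weights has mean at most $q_n$. Each outer quarter has expected total weight at most $n\theta_n$. Thus $q_n\ge2\theta_{4n}-\theta_n$. By (5.6), $q_n=\theta_n+O(L^{-2})$. Now use (1.1). ∎

## 6. Growth degree five

**Proof of Theorem 3.** By (3.2) and (3.3), $\theta_n-\theta_{2n}\lesssim n^{-1/2}$. Summing this bound, and using (3.1), we get
$$\theta_n=\gamma+O(n^{-1/2}),\qquad\|\overline{\mathcal C}_n\|_{L^2}\lesssim\sqrt n\log n.\tag{6.1}$$
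By (2.7), $0<\gamma\le1$.

Let $\mathcal P$ consist of the halves of $I$, and let $\mathcal P'$ be a refinement of scale $\sqrt n$. Lemma 6 with $\eta=1/4$ gives $\|\sum_kW_k^{\eta}\|_{L^{9/4}}\lesssim n^{3/8}$. By (3.2), Lemma 7 and Hölder's inequality,
$$\Big\|\partial\mathcal C(I)+\sum_k(\Pi'u)_k(M\Pi'w)_k\Big\|_{L^2}\lesssim n^{7/16}\log n.$$

Put $f=|\Pi'u-\gamma|+|\Pi'w-\gamma|\le2$. The sum in the last display differs from $\gamma^2\partial H(I)$ by at most $\sum_kf_kW_k$. By (6.1),
$$\|u'-w\|_1\lesssim n^{-1/4},\qquad\|\Pi'u'-\gamma\|_1\lesssim n^{-1/4}\log n.$$
Since $w\le u\le u'$, it follows that $\sum_k\mathbb Ef_k\lesssim n^{4/5}$. By Lemma 6 and Hölder's inequality,
$$\Big\|\sum_kf_kW_k\Big\|_{L^2}\le\sum_k\|f_k\|_{L^{10}}\|W_k\|_{L^{5/2}}\lesssim\Big(\sum_k\mathbb Ef_k\Big)^{1/10}\Big(\sum_kt_k^{-5/9}\Big)^{9/10}\lesssim n^{12/25}.$$
So $\|\partial(\mathcal C+\gamma^2H)(I)\|_{L^2}\lesssim n^{12/25}$. Since $12/25<1/2$, summing (3.1) over generations gives
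$$\|\overline{\mathcal C}_n+\gamma^2\overline H_n\|_{L^2}\lesssim\sqrt n.$$
The theorem now follows from Proposition 12 and (6.1). For simple random walk on $\mathbb Z^5$, $\alpha=(5/(2\pi))^{5/2}$, which gives the stated value of $\sigma^2$. ∎

## 7. Growth degree three

**Proof of Theorem 4.** Here $\mathfrak g(x)=\alpha\sqrt{2\pi}/|x|$. Let $Z$ be the capacity of $B[0,1]$ for this kernel. Let $A_n=S[0,n)$, and let $A_n^\varepsilon$ be its $\varepsilon\sqrt n$-neighbourhood in $\Gamma$. By Skorokhod representation, we may assume that the rescaled paths converge uniformly to $B$ almost surely. By (2.5), $\sqrt n\,G$ converges to $\mathfrak g$ away from the diagonal in rescaled coordinates.

*Upper bound.* By (2.1), $\operatorname{Cap}(A)\lesssim1+\operatorname{diam}A$. So the images of $n^{-1/2}e_{A_n}$ under $\Phi_n$ have bounded mass, and their limit points are supported on $B[0,1]$. Lower semicontinuity of energy and (2.6) give $\limsup\mathcal C_n/\sqrt n\le Z$.

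*Lower bound for the neighbourhood.* Mollify the equilibrium measure of $B[0,1]$ at a scale much smaller than $\varepsilon$, and call the resulting density $\varphi$. Mollifying preserves mass and does not increase energy. For large $n$, the measure $\nu(x)=n^{-1}\varphi(\Phi_nx)$ is supported on $A_n^\varepsilon$. Testing (2.6) with it gives $\liminf\operatorname{Cap}(A_n^\varepsilon)/\sqrt n\ge Z$.

*Removing the neighbourhood.* We have
$$\mathcal C_n=\mathcal E(e_{A_n^\varepsilon},e_{A_n})\ge\operatorname{Cap}(A_n^\varepsilon)\min_{A_n^\varepsilon}Ge_{A_n}.$$
It remains to show that the minimum tends to $1$ in probability as $n\to\infty$ and then $\varepsilon\to0$. We use a multiscale hitting argument, as in Lawler [14].

For a constant $Q\ge3$, put $r_i=Q^i\varepsilon\sqrt n$ and $h=\lfloor\frac12\log_Q(1/\varepsilon)\rfloor$. Let $\sigma_i$ be the first time $j$ with $|S_j|>r_i$, and let $D_i=S[\sigma_i,\sigma_{i+1})$. Call $i\in[1,h]$ *good* if $\operatorname{Cap}(D_i)\ge\eta r_i$, where $\eta>0$ is chosen below.

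By (2.1), the hitting probability of $D_i$ is at least $c\operatorname{Cap}(D_i)/r_{i+1}$ from points with $|x|\le r_{i+1}+1$. It is at most $C\operatorname{Cap}(D_i)/r_{i+2}$ from points with $|x|>r_{i+2}$. Fix $Q\ge2C/c$. For good $i$, an independent walk then hits $D_i$ between its exits from the balls of radii $r_{i+1}$ and $r_{i+2}$ with conditional probability at least $c\eta/(2Q)$.

Given the path up to $\sigma_i$, the index $i$ fails to be good with probability $O(\sqrt\eta)$ for large $n$. Indeed, by the invariance principle, $D_i$ contains the next $m=\lceil\eta r_i^2\rceil$ positions except with probability $O(\sqrt\eta)$. By (2.7) and $\mathbb EH_m\lesssim m^{3/2}$, these positions have capacity below $\eta r_i$ with probability $O(\sqrt\eta)$.

Fix $\eta$ so small that fewer than $h/2$ indices are good with probability at most $2^h(C\sqrt\eta)^{h/2}=O(\varepsilon^4)$. Outside this event, an independent walk started within $2\varepsilon\sqrt n$ of $S_0$ misses $S[0,\sigma_{h+1})$ with probability at most $(1-c\eta/(2Q))^{h/2}$. This tends to zero with $\varepsilon$.

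Apply this at each of the $O(\varepsilon^{-3})$ multiples $k$ of $\lfloor\varepsilon^3n\rfloor$ in $[0,n)$. Run the path forwards from $S_k$ if $k\le n/2$, and backwards otherwise. The exceptional events have total probability $O(\varepsilon)$. By the invariance principle, the following also hold with probability tending to $1$:

- Every point of $A_n^\varepsilon$ is within $2\varepsilon\sqrt n$ of one of these points $S_k$.
- Both halves of the path have diameter greater than $2r_{h+1}=O(\sqrt{\varepsilon n})$, so all the pieces used lie in $A_n$.

This proves the claim about the minimum, and hence the theorem. ∎
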